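# Optimal Bounds on Gauss-Bonnet Gravity for DESI BAO Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we constrain $f(G)$ gravity at the background level without choosing a form for $f$. We use the exact Friedmann equation of a flat dust universe and require the absence of ghost, gradient and tachyonic instabilities. Every such model coincides with $\Lambda$CDM until matter–$\Lambda$ equality, at $z_{\rm eq}\approx0.3$. Afterwards it obeys $H^4\ge(\Lambda/3)^2[1+3(a_{\rm eq}/a)^4]$, so the effective dark energy density never falls below $5\Lambda/(3\sqrt3)$. For $z\ge z_{\rm eq}$, the whole function $f$ enters the Baryon Acoustic Oscillation (BAO) distances through one constant shift $\varepsilon$ of the comoving distance, with $0\le\varepsilon\le\varepsilon_{\max}$. We determine $\varepsilon_{\max}$ and prove that these bounds are optimal. We also bound $H$ from above. For a matter fraction of $0.3$, the Hubble rate stays within $1.1\%$ of $\Lambda$CDM up to today, and the DESI DR2 BAO data vector moves by less than $0.6\sigma$. In particular, no stable $f$ reproduces the power-law and exponential histories recently reported to be favored over $\Lambda$CDM, and none returns to deceleration.

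## 1 Introduction

General relativity (GR) with a cosmological constant $\Lambda$ accounts for the accelerated expansion discovered with Type Ia supernovae [1]. The BAO measurements of DESI, combined with supernovae and the cosmic microwave background (CMB), now hint that dark energy evolves [2, 3]. This has renewed interest in modified gravity. One candidate adds a function of the Gauss-Bonnet invariant $G$ to the Einstein-Hilbert action [4].

The cosmology of $f(G)$ gravity has been examined from several sides. In Ref. [5], the authors found that expansion and structure growth restrict $f$ severely. Ref. [6] identified $f_{GG}>0$ as a basic viability condition and built models with an acceptable background. Distance data were used to constrain particular models in Ref. [7], and derivatives of $f$ in Ref. [8]. The authors of Ref. [9] found a small-scale instability in the radiation and matter eras. Ref. [10] obtained the exact sound speed and showed that a nonlinear $f$ is unstable whenever the Universe decelerates.

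More recently, Dhankar et al. [11] fitted $f=\alpha G^\beta$ (Model I) and $f=\alpha G_0(1-e^{-pG/G_0})$ (Model II) to Pantheon Plus, cosmic chronometer and DESI data. With an approximate Friedmann equation they obtained values of $\chi^2$ lower than that of $\Lambda$CDM by $8.4$ and $6.7$. For Model II they also found a return to deceleration at $z\approx-0.1$.

These works leave a quantitative question open. The instability of Refs. [9, 10] excludes every nonlinear analytic $f$, but not a function that becomes nonlinear only at the values of $G$ reached during acceleration. How far from $\Lambda$CDM can such a theory take the measured distances? We answer this for all $f$ at once. Our input from perturbation theory is the set of conditions in Refs. [6, 10], and the early-time statement of Section 2.2.1 is a short consequence of Ref. [10]. To our knowledge, the late-time bounds, the distance sum rule and their optimality are new.

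The paper is arranged as follows. Section 2 gives the field equations and defines the stable models. Section 3 sets out the method and the data. Section 4 states and proves the bounds and compares them with DESI, and Section 5 concludes.

## 2 The $f(G)$ cosmology

### 2.1 Background evolution and stability conditions

In units $8\pi G_N=c=1$, the action is
$$
S=\int d^4x\sqrt{-g}\left(\frac R2+\frac{f(G)}2+\mathcal L_m\right).\tag{2.1}
$$
We consider a flat Friedmann-Robertson-Walker (FRW) universe with dust of density $\rho\propto a^{-3}$. Let $q$ be the deceleration parameter and $u=-q$, so that $G=24uH^4$. Define
$$
F=f_G,\qquad V=\tfrac12(GF-f),\qquad Q=1+4H\dot F.\tag{2.2}
$$
The exact Friedmann equation is [6, 10]
$$
3H^2Q=\rho+V.\tag{2.3}
$$
The equation fitted in Ref. [11] follows by setting $Q=1$ and $G=24H^4$. We make neither approximation. The second gives $G$ the wrong sign during deceleration.

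A prime denotes $d/dN$, with $N=\ln a$. From $dV=\frac12G\,dF$ and the derivative of Eq. (2.3), we get
$$
V'=3uH^2(Q-1),\qquad Q'=(2-u)(Q-1)+2(1-u)-\frac{\rho}{H^2}.\tag{2.4}
$$

We quote the following from Secs. III and IV of Ref. [10]. Where $f_{GG}\ne0$, the theory propagates gravitational waves and one extra scalar. Neither is a ghost if and only if $Q>0$, and their squared speeds are
$$
c_T^2=\frac{1+4\ddot F}{Q},\qquad c_s^2=\frac{4u-c_T^2}{3}.\tag{2.5}
$$
Since $4\ddot F=Q'+(1-u)(Q-1)$, Eqs. (2.3) and (2.4) turn these into
$$
c_T^2=3s-2u,\qquad c_s^2=2u-s,\qquad s\equiv\frac{V}{\rho+V}.\tag{2.6}
$$
In addition, homogeneous perturbations carry a mass term proportional to $1/(H^4f_{GG})$, which is tachyonic for $f_{GG}<0$ [6].

### 2.2 Stable $f(G)$ models

Let $f$ be of class $C^3$ on an interval. We consider solutions with $H>0$ and a $C^4$ scale factor. They are assumed to extend back to $a\to0$, to decelerate at some instant and to accelerate at another. We call such a solution *stable* if, at every instant at which $f_{GG}\neq0$,

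- **(S1)** $Q>0$, $c_T^2>0$ and $c_s^2\ge0$;
- **(S2)** $f_{GG}>0$.

Where $f_{GG}=0$ we impose nothing. There $Q=1$, so $Q$ is always positive and the expressions (2.6) are continuous in time. To constrain the past, stability is needed only up to today.

#### 2.2.1 Before matter–$\Lambda$ equality

By Eq. (2.5), condition (S1) requires $u>0$. Near a decelerating instant we therefore have $f_{GG}=0$. Hence $Q=1$ there, and $V$ equals a constant, which we call $\Lambda$. Let $J$ be the largest time interval containing that instant on which $Q=1$ and $V=\Lambda$. On $J$,
$$
3H^2=\rho+\Lambda,\qquad G=\tfrac43(\rho+\Lambda)(2\Lambda-\rho),\qquad c_s^2=\frac{\Lambda-\rho}{\Lambda+\rho}.\tag{2.7}
$$
The decelerating instant has $\rho>\Lambda$. Suppose that $J$ had an endpoint with $\rho>\Lambda$. Then $c_s^2<0$ near that point, so $f_{GG}=0$ there and $J$ could be extended. Thus $J$ contains all times with $\rho\ge\Lambda$. Moreover $\Lambda>0$, since otherwise the solution would never accelerate.

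If the solution ends before $\rho=\Lambda$, it is $\Lambda$CDM throughout. Otherwise $G$ sweeps the whole half-line below
$$
G_*=\tfrac83\Lambda^2=24H_*^4,\qquad H_*=\sqrt{\Lambda/3},\tag{2.8}
$$
with $f_{GG}=0$. Therefore
$$
f(G)=-2\Lambda+F_*G\qquad\text{for }G\le G_*,\tag{2.9}
$$
where the constant $F_*$ multiplies a topological term.

The invariant can never go back below $G_*$. If it did, Eq. (2.9) would give $Q=1$ and $V=\Lambda$ on a time interval with $0<\rho<\Lambda$. But Eq. (2.7) then gives $G>G_*$, a contradiction. Hence
$$
G\ge G_*\qquad\text{whenever }\rho\le\Lambda.\tag{2.10}
$$

If radiation of pressure $p_r$ is included in $\rho$, then $s=(V-p_r)/(\rho+V)$, and the first argument above gives exact $\Lambda$CDM while $\rho+2p_r\ge\Lambda$. In particular, the sound horizon $r_d$ is unchanged. Radiation is about $4\times10^{-4}\Lambda$ at equality, and we omit it below.

#### 2.2.2 After matter–$\Lambda$ equality

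We set $a=1$ at equality, so that today $a_0=1+z_{\rm eq}$, and define
$$
x=\frac1a,\quad h=\frac H{H_*},\quad y=\frac G{G_*}=uh^4,\quad U=\frac V\Lambda,\quad \varphi=\frac{G_*(F-F_*)}{2\Lambda}.
$$
Then $\rho=\Lambda x^3$, $Q=(x^3+U)/h^2$ and $dU=y\,d\varphi$. The normalised field equations are
$$
h'=(u-1)h,\qquad U'=u\,(x^3+U-h^2),\qquad \varphi'=\frac{x^3+U-h^2}{h^4},\tag{2.11}
$$
with $h^2=2$, $U=1$ and $\varphi=0$ at $a=1$.

By (S2), $\varphi$ is a nondecreasing function of $y$ on the range that the solution covers. Since $U-1-\varphi=\int_1^y(\tilde y-1)\,d\varphi$, a stable solution satisfies
$$
y\ge1,\qquad U\ge1+\varphi\ge1\qquad(a\ge1).\tag{2.12}
$$
This holds even when $G$ oscillates in time.

#### 2.2.3 Two reference solutions

The first is $\Lambda$CDM with the same $\rho_0$ and $\Lambda$:
$$
h_\Lambda^2=1+x^3,\qquad U=1,\qquad y_\Lambda=1+\tfrac12x^3(1-x^3).\tag{2.13}
$$
The second solves Eq. (2.11) with $y\equiv1$ for $a\ge1$, and we mark it with a minus sign:
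$$
h_-^4=1+3x^4,\qquad u_-=h_-^{-4},\qquad U_-=1+\varphi_-.\tag{2.14}
$$
It corresponds to a corner of $f$ at $G_*$, so it is only a limit of admissible models. Cosmologies with constant $G$ were studied in a different theory in Ref. [12]. We also define
$$
h_+=Q_-h_-=\frac{x^3+U_-}{h_-}.\tag{2.15}
$$
The two reference rates are ordered, because
$$
h_\Lambda^4-h_-^4=x^3(x+2)(1-x)^2\ge0.\tag{2.16}
$$

## 3 Data and methodology

### 3.1 Analytical method

In place of sampling the parameters of a chosen $f$, we use three identities that follow from Eq. (2.11) for any function $u(N)$. The first two are
$$
(a^4h^4)'=4a^4y,\qquad U-1=ah\int_0^N\frac{u\,(h_\Lambda^2-h^2)}{ah}\,dN.\tag{3.1}
$$
The third concerns an energy function:
$$
\mathcal E\equiv\frac1a\left(h+\frac{x^3+U}{h}\right),\qquad \mathcal E'=-\frac1a\left(2h+\frac{3x^3}{h}\right).\tag{3.2}
$$
To check it, put $W=x^3+U$. Then
$$
\left(h+\frac Wh\right)'=(u-1)\left(h-\frac Wh\right)+\frac{u(W-h^2)-3x^3}{h}=\frac Wh-h-\frac{3x^3}h.
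$$
The terms in $u$ cancel. This is what makes the bounds independent of $f$.

We shall also use
$$
h_\Lambda^4-h_-^4\le\tfrac35h_-^5(1-x)^2.\tag{3.3}
$$
It follows from Eq. (2.16) and two elementary inequalities. The inequality of means gives $4x^3\le h_-^4$. Hölder's inequality gives $x+2\le(2^{4/3}+3^{-1/3})^{3/4}h_-\le\frac{12}5h_-$, since $(2^{4/3}+3^{-1/3})^3<33.176<2.4^4$.

### 3.2 Datasets

- **DESI BAO.** The observables are $D_M/r_d$, $D_H/r_d$ and $D_V/r_d$, where $D_M=\int_0^z d\tilde z/H$, $D_H=1/H$ and $D_V=(zD_M^2D_H)^{1/3}$. We need only their uncertainties.
  - For DR1 [2], used in Ref. [11], these are $0.25,\ 0.32,\ 0.28,\ 0.69,\ 0.94$ on $D_M/r_d$ and $0.15,\ 0.67$ on $D_V/r_d$.
  - For DR2 [3], rounded down, they are $0.16,\ 0.17,\ 0.15,\ 0.31,\ 0.75,\ 0.53$ on $D_M/r_d$ and $0.075$ on $D_V/r_d$.
  - The $D_M$–$D_H$ correlation coefficients have modulus at most $0.5$. All points but one, at $z=0.295$, lie at $z\ge0.51$.
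- **Supernovae and cosmic chronometers.** These measure the distance modulus $\mu(z)$ and $H(z)$. We bound both quantities but do not evaluate their likelihoods.

For a Gaussian likelihood with covariance $C$, the quantity $\sqrt{\chi^2}$ is a norm of the residual vector. If a model shifts the $\Lambda$CDM predictions by $\Delta X$, then
$$
\left|\sqrt{\chi^2_f}-\sqrt{\chi^2_\Lambda}\right|\le d,\qquad d^2=\Delta X^TC^{-1}\Delta X.\tag{3.4}
$$

## 4 Results and discussions

Our main result consists of four statements, proved in Sections 4.1–4.4. The first three hold for every $f$ and every stable solution that has passed equality.

**(i)** For $a\ge1$,
$$
h\ge h_-=(1+3a^{-4})^{1/4},\qquad q\le-h^{-4}<0,\qquad \rho_{\rm DE}\equiv3H^2-\rho\ge\frac{5\Lambda}{3\sqrt3}.\tag{4.1}
$$

**(ii)** For $z\ge z_{\rm eq}$, we have $D_H=D_H^\Lambda$ and $D_M=D_M^\Lambda+\varepsilon$, where $\varepsilon$ does not depend on $z$ and
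$$
0\le\varepsilon\le\varepsilon_{\max}\equiv\frac{a_0}{H_*}\int_{1/a_0}^1\left(\frac1{h_-}-\frac1{h_\Lambda}\right)dx\le\frac{z_{\rm eq}^3}{20H_*(1+z_{\rm eq})^2}.\tag{4.2}
$$
The shift vanishes only if the history is $\Lambda$CDM up to today.

**(iii)** For $1\le a\le3/2$,
$$
h\le h_+\le\frac{h_\Lambda^2}{h_-}+\frac{a(1-x)^3}{10h_-^2}.\tag{4.3}
$$

**(iv)** There are smooth convex functions $f$ on the whole real line, with solutions that are stable at all times, for which $h$ is arbitrarily close to $h_-$ on any given interval $1\le a\le b$. The threshold $G_*$, the curve $h_-$, the constant $5/(3\sqrt3)$ and the interval $[0,\varepsilon_{\max}]$ cannot be improved.

### 4.1 Lower bound on the Hubble rate

Integrating the first identity (3.1) with $y\ge1$ gives $a^4h^4\ge a^4+3$. Also $u=y/h^4\ge h^{-4}$. Finally,
$$
\rho_{\rm DE}/\Lambda\ge\sqrt{1+3x^4}-x^3.
$$
The derivative of the right side is $3x^2(2x-h_-^2)/h_-^2$. It is negative for $0<x<1/\sqrt3$ and positive for $1/\sqrt3<x<1$. The minimum is therefore at $x=1/\sqrt3$, and it equals $5/(3\sqrt3)\approx0.962$. This proves (i), using (S1) alone.

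### 4.2 Bounds on the distances

Put $\delta=1/h-1/h_\Lambda$, which vanishes for $a\le1$. Since $|dz|=a_0\,dN/a$, for $z\ge z_{\rm eq}$ we have
$$
D_M-D_M^\Lambda=\frac{a_0}{H_*}I(a_0),\qquad I(a)=\int_0^N\frac{\delta}{a}\,dN=\int_x^1\delta\,dx.
$$
The bound $\varepsilon\le\varepsilon_{\max}$ follows from (i). By Eq. (3.3),
$$
\frac1{h_-}-\frac1{h_\Lambda}\le\frac{h_\Lambda^4-h_-^4}{4h_-^5}\le\frac3{20}(1-x)^2,
$$
and integration gives the last inequality in Eq. (4.2).

The sign of $\varepsilon$ needs a further argument, because the bounds on $h$ allow $\delta$ to take either sign. We compare the energy (3.2) with its $\Lambda$CDM value. By Eq. (2.12),
$$
M\equiv\mathcal E-\mathcal E_\Lambda=\frac{(h-h_\Lambda)^2+U-1}{ah}\ge0,
$$
and $M=0$ at $a=1$. Using $h_\Lambda-h=h_\Lambda^2\delta-hh_\Lambda^2\delta^2$ in Eq. (3.2), we find
$$
aM'=2(h_\Lambda-h)-3x^3\delta=(2-x^3)\,\delta-2hh_\Lambda^2\delta^2.
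$$
We divide by $a(2-x^3)$ and integrate by parts. This yields the exact sum rule
$$
I(a)=\frac{M}{2-x^3}+\int_0^N\left[\frac{3x^3M}{(2-x^3)^2}+\frac{2hh_\Lambda^2\delta^2}{a(2-x^3)}\right]dN.\tag{4.4}
$$
Every term is nonnegative, and the last vanishes only if $\delta\equiv0$. This proves (ii).

### 4.3 Upper bound on the Hubble rate

We first need a property of the reference solution. Let $k=Q_--1$ and $\gamma=2h_-^4-3x^3h_-^2-2$. We claim that
$$
0\le k\le\gamma,\qquad k'\ge0\qquad(1\le a\le3/2).\tag{4.5}
$$
With $t=x^2\in[4/9,1]$, one has
$$
\gamma=3x^3(2x-h_-^2)=\frac{3m(t)}{2+\sqrt{3t+1/t}},\qquad m(t)=t(1-t)(3t-1).
$$
On this interval $2\sqrt3\le3t+1/t\le4$, so $0\le\frac34m\le\gamma\le0.78\,m$. Equation (2.4) reads $k'=(2-u_-)k+\gamma/h_-^4$, with $k=0$ at $a=1$. Hence $k\ge0$, $k'\ge0$, and
$$
k=\frac a{h_-}\int_1^a\frac{\gamma\,d\tilde a}{\tilde a^2h_-^3}\le\frac{a-1}{h_-^4}\max_{[1,a]}\gamma\le\frac{27}{86}\,(0.78)\max_{[t,1]}m\le\frac14\max_{[t,1]}m.
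$$
The cubic $m$ has one maximum on the interval, at $t=(4+\sqrt7)/9$, where $m<0.24$. To the left of this point $m\ge m(4/9)=20/243>0.08$. Thus $\max_{[t,1]}m\le3m(t)$, and $k\le\frac34m\le\gamma$, as claimed.

Now take any stable solution and set $\Delta=\mathcal E_--\mathcal E$. Since $h\ge h_-$ and $h_-^2\ge2x^3$, Eq. (3.2) gives
$$
a\Delta'=(h-h_-)\left(2-\frac{3x^3}{hh_-}\right)\ge0,\tag{4.6}
$$
so $\Delta\ge0$. The definition of $\Delta$ can be written as $h+(x^3+U)/h=h_-+h_+-a\Delta$. Multiplying by $h$ and using Eq. (2.12), we obtain
$$
(h-h_-)(h-h_+)=U_--U-ah\Delta\le\varphi_--\varphi-ah\Delta.\tag{4.7}
$$
Define $Z=\varphi_--\varphi-ah_+\Delta$. If $h>h_+$ at some time, Eq. (4.7) gives $Z>0$ at that time. It therefore suffices to show $Z\le0$.

Equation (2.11) gives
$$
\varphi'=\frac{h_-+h_+-2h-a\Delta}{h^3},\qquad\varphi_-'=\frac{h_+-h_-}{h_-^3}.
$$
Together with Eq. (4.6), this leads to
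$$
Z'=(h_+-h_-)\left(\frac1{h_-^3}-\frac1{h^3}\right)+(h-h_-)\left[\frac2{h^3}-h_+\left(2-\frac{3x^3}{hh_-}\right)\right]+\Delta\left[\frac a{h^3}-(ah_+)'\right].
$$
We use $h\ge h_-$ and $h_-^{-3}-h^{-3}\le3(h-h_-)/h_-^4$. We also use $(ah_+)'=Q_-a/h_-^3+ah_-k'\ge a/h_-^3$, which makes the last term nonpositive. Then Eq. (4.5) gives
$$
Z'\le\frac{h-h_-}{h_-^3}\,(k-Q_-\gamma)\le0.
$$
Since $Z=0$ at $a=1$, we conclude that $h\le h_+$.

For the explicit form, Eqs. (3.1) and (3.3) give
$$
U_--1=ah_-\int_x^1\frac{h_\Lambda^2-h_-^2}{h_-^5}\,dx\le ah_-\int_x^1\frac{3(1-x)^2}{10h_-^2}\,dx\le\frac{a(1-x)^3}{10h_-}.\tag{4.8}
$$
Inserting this in Eq. (2.15) completes the proof of (iii).

### 4.4 Optimality of the bounds

The first equality in Eq. (4.8) shows that $U_-$, and hence $Q_-$, grows without bound. We enlarge $b$ if necessary, so that $b\ge3$ and $Q_-(b)>2$.

Take $a_1>1$ so close to $1$ that $a_1^3<2$ and $y_\Lambda(a)>y_\Lambda(a_1)$ on $(a_1,b]$. Choose a smooth function $y(a)$ with $y'>0$ everywhere, such that

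- $y=y_\Lambda$ for $a\le a_1$;
- $y<y_\Lambda$ on $(a_1,b]$;
- $y'/y<1$ for $a\ge b$, and $y\to\infty$ as $a\to\infty$.

This can be done with $y(b)\to1$ as $a_1\to1$.

Define $h$ by the first identity (3.1), put $u=y/h^4$, and define $U$ and $\varphi$ by Eq. (2.11). All of these take their $\Lambda$CDM values for $a\le a_1$. As $y$ maps $(0,\infty)$ diffeomorphically onto $\mathbb R$, the quantities $F$ and $V$ become smooth functions of $G$ with $dV=\frac12G\,dF$. Then $f=GF-2V$ satisfies $f_G=F$, and the history solves Eq. (2.3). The sign of $f_{GG}$ is that of $Q-1$.

As $a_1\to1$, the functions $h$, $u$ and $U$ converge uniformly on $[1,b]$ to $h_-$, $u_-$ and $U_-$. It remains to check stability for $a>a_1$.

*The range $a_1<a\le b$.* Here Eq. (3.1) gives $h_-\le h<h_\Lambda$ and $U>1$. Hence $Q>1$, $f_{GG}>0$ and $s\ge1/(1+x^3)$. It follows that
$$
c_T^2\ge\frac3{1+x^3}-\frac{2y(b)}{1+3x^4}.
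$$
This is positive when $y(b)$ is close to $1$, because $1+9x^4-2x^3>0$.

Next, $h^2\ge x^3$ implies $U'\le uU$, so $U\le ah/\sqrt2\le a$. Since $u\ge h^{-4}$, the condition $c_s^2\ge0$ holds if $U(h^4-2)\le2x^3$. This is trivial for $h^4\le2$. Otherwise
$$
U(h^4-2)\le\frac{x^6+2x^3-1}{x}\le2x^3,
$$
where the last step is $2x^3(1-x)\le1-x^6$.

*The range $a\ge b$.* For $a_1$ close to $1$, we have $Q>2$ and $3/4<u<5/4$ at $a=b$. The equation $u'=u\,(y'/y+4-4u)$ preserves this range of $u$. At $Q=2$, Eq. (2.4) with $h\ge1$ and $x^3\le1/27$ gives $Q'\ge\frac34-\frac12-\frac19>0$. So $Q$ stays above $2$, $f_{GG}>0$, and $U$ increases. Hence $27/28\le s<1$, and both speeds in Eq. (2.6) are positive.

These models are therefore stable at all times. They are nonlinear for $G>y_\Lambda(a_1)G_*$, which tends to $G_*$. For $b\ge a_0$ they have $\varepsilon\to\varepsilon_{\max}$, while $\Lambda$CDM has $\varepsilon=0$. This proves (iv).

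### 4.5 Comparison with observations

Let $\Omega=\rho_0/(\rho_0+\Lambda)$ and $H_{\Lambda0}$ be the present matter fraction and Hubble rate of the reference $\Lambda$CDM model. Statement (iii) covers the whole past when $\Omega\ge8/35$. The explicit bounds on $h/h_\Lambda$ widen with $a$ in this range, so their values today hold at all redshifts. They are listed in Table 1.

| Quantity | $\Omega=0.35$ | $\Omega=0.30$ | $\Omega=0.25$ |
|---|---|---|---|
| $z_{\rm eq}$ | 0.229 | 0.326 | 0.442 |
| Lower bound on $H/H_\Lambda$ | 0.9943 | 0.9911 | 0.9879 |
| Upper bound on $H/H_\Lambda$ | 1.0061 | 1.0102 | 1.0151 |
| Upper bound on $10^3H_{\Lambda0}\,\varepsilon$ | 0.50 | 1.19 | 2.41 |
| Upper bound on $q_0$ | $-0.41$ | $-0.47$ | $-0.52$ |

*Table 1. The closed forms (4.1)–(4.3), with the bounds rounded outward. They hold for every stable $f$ and all $z\ge0$.*

We take $\Omega=0.30$ and $1/(H_{\Lambda0}r_d)=29.5$, close to the DESI $\Lambda$CDM fits. Then $\varepsilon/r_d\le0.036$. For $z\ge z_{\rm eq}$, $D_H$ does not move and $D_V$ moves by at most $2\varepsilon/3$. At the one remaining point, $z=0.295$, the relative change in $H$ is at most about $10^{-4}$, and we neglect it. With the uncertainties of Section 3.2,
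$$
d^2\lesssim\frac{\varepsilon^2}{r_d^2}\left(\frac43\sum\sigma_M^{-2}+\frac49\sum\sigma_V^{-2}\right).
$$
The bracket is about $77$ for DR1 and $258$ for DR2, which gives
$$
d\lesssim0.32\ \ \text{(DR1)},\qquad d\lesssim0.58\ \ \text{(DR2)}.\tag{4.9}
$$
At these parameters no stable $f$, however many constants it contains, changes the BAO value of $\sqrt{\chi^2}$ by more than this. Supernova distance moduli change by at most $0.023$ mag.

Models I and II of Ref. [11] violate Eq. (2.9). Our bounds show more: their fitted histories cannot come from any other stable $f$ either.

- In Model I the dark energy term is proportional to $H^{4\beta}$ with $\beta\approx0.19$. It grows without bound into the past, so $H^2$ does not have the form (2.7).
- For Model II, the fitted values $\Omega_m=0.275$ and $p=4.18$ give a high-redshift limit $\Lambda/3H_0^2=0.725/[1-(1+p)e^{-p}]=0.787$. This corresponds to $\Omega=0.259$ and $H_0/H_{\Lambda0}=0.970$, whereas Eq. (4.1) requires at least $0.988$. Equation (4.1) also requires $q_0\le-0.61$, against the reported $-0.287$, and it forbids any future deceleration.

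The phantom phase at $z\gtrsim0.5$ in the DESI $w_0w_a$ fits [3] is out of reach as well, since $\rho_{\rm DE}$ is constant there. For $\Omega=0.30$, the distance to last scattering changes by less than $4\times10^{-4}$ of its value and $H_0$ rises by at most $1.1\%$. This is far below the roughly $8\%$ between the Planck and SH0ES values [13, 14].

Finally, any departure from $\Lambda$CDM requires superluminal gravitational waves at some time. Equations (2.4) and (2.6) give
$$
\left(\frac{Q-1}{ah}\right)'=\frac{Q\,(c_T^2-1)}{ah}.
$$
If $c_T\le1$ throughout, then $Q\le1$ and $U'\le0$. With $U\ge1$, this forces $U\equiv Q\equiv1$.

## 5 Conclusions

In this work we have replaced constraints on particular $f(G)$ models by bounds that hold for all stable ones. The expansion is exactly $\Lambda$CDM until matter–$\Lambda$ equality. Afterwards it lies above the optimal curve $h_-$ and, for $a\le3a_{\rm eq}/2$, below $h_+$. At $z\ge z_{\rm eq}$ the free function reduces to one nonnegative distance shift, whose supremum is given by Eq. (4.2). The preference reported in Ref. [11] concerns histories outside these bounds, so it is not evidence for stable $f(G)$ gravity.

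The result has the following limits. We assumed a flat FRW background and strict stability, so models that tolerate a gradient instability at very short wavelengths are not covered. We do not claim that $h_+$ is optimal. Optimality in (iv) refers to (S1) and (S2), and we have not tested the models of Section 4.4 against GW170817 [15] or on inhomogeneous backgrounds. Imposing such tests can only narrow the allowed range. We have not refitted the supernova data, so a modest improvement in $\chi^2$ within the allowed range is not excluded. A fit of the limiting history $h_-$, which has the same number of parameters as $\Lambda$CDM, would be a natural next step.
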